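\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rec}{rec}

\title{Uniqueness and descent in Kato's local epsilon conjecture for $l\neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
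\maketitle
\tableofcontents

\begin{abstract}
We prove the local epsilon conjecture of Kato and Fukaya--Kato for $l\neq p$, including its uniqueness assertion, for local fields of either characteristic and for all profinite $\Z_p$-algebras of coefficients. For adic coefficient rings we show that the constants descend, again uniquely, from $\widehat{\Z_p^{ur}}$ to the ring generated by the values of the additive character. The main new ingredient is a continuity theorem for $K_1$ of noncommutative completed $\widehat{\Z_p^{ur}}$-algebras.
\end{abstract}

\section{Introduction}

Let $K$ be a non-archimedean local field of residue characteristic $l$, let $p\neq l$ be a prime, and put $J=\widehat{\Z_p^{ur}}$. Kato \cite{Kato} and Fukaya--Kato \cite{FK} predicted that the local constants of Deligne and Langlands \cite{De73} vary in $p$-adic families. Given a Galois representation of $K$ over a possibly noncommutative $p$-adic ring $\Lambda$, there should be one and only one functorial class in $K_1(\tL)$, where $\tL=J\hat\otimes\Lambda$, which specialises to the classical constants. These classes are the factors away from $p$ in the expected functional equation of noncommutative $p$-adic $L$-functions.

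The commutative case is a theorem of Yasuda \cite{Ya}; see also \v{C}esnavi\v{c}ius \cite{Ces} for normal domains. The work closest to ours is that of Kakde \cite{Ka}. For $K$ of characteristic $0$ he proves existence over Iwasawa algebras of $p$-adic Lie groups, and uniqueness over group rings of finite groups. (For finite groups, existence is closely related to results of Taylor and Holland--Wilson on Galois Gauss sums, as he explains.) Uniqueness over Iwasawa algebras is left open there. It is reduced in \cite[Proposition 6.1]{Ka} to the question whether $K_1(\tL)$ injects into the inverse limit of the $K_1$-groups of the artinian quotients of $\tL$. Kakde also mentions a 2012 preprint of Yasuda on the noncommutative case. We have not seen it and cannot say how far it overlaps with this paper.

We prove three results.
\begin{itemize}
\item The conjecture holds, with uniqueness, for $K$ of either characteristic and every profinite $\Z_p$-algebra $\Lambda$, with no finiteness hypothesis. Uniqueness also holds if one allows only adic rings, or only Iwasawa algebras (Theorem \ref{main}).
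\item For adic $\Lambda$ the constants have unique functorial lifts to $K_1(J^\flat\otimes\Lambda)$, where $J^\flat$ is generated over $\Z_p$ by the values of the additive character (Theorem \ref{descent}). This is stronger than the conjecture, because extending scalars to $J$ kills the groups $SK_1$.
\item Kakde's question has a positive answer for a class of rings which contains all adic rings. For these rings the sequence
\[
K_1(\Lambda)\to K_1(\tL)\xrightarrow{1-\varphi_p}K_1(\tL)\to 1
\]
is exact (Theorem \ref{cont}). This exactness was expected in \cite[Remark 3.4.6]{FK}, proved for group rings of finite groups by Izychev--Venjakob \cite{IV}, and recorded as open for Iwasawa algebras in \cite[\S6]{Ka}.
\end{itemize}

The difficulty with uniqueness is that $J$ is not compact. For an adic ring $\Lambda$ itself, continuity of $K_1$ is \cite[Proposition 1.5.1]{FK}, and for group rings of finite groups over non-compact $p$-adic rings see \cite[\S2]{CPT}. We show that a unit of $\tL$ which dies in $K_1$ of every artinian quotient is the product of one commutator and a bounded number of elements $(1-ab)(1-ba)^{-1}$. The successive approximation is modelled on Serre's proof that the commutator subgroup of a finitely generated pro-$p$ group is closed. In place of compactness we use the descending chain condition for algebraic subgroups over $\Fb$. To make this possible we use a filtration for which the solutions at each step form a coset of an algebraic subgroup.

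As in \cite{Ka}, where the idea is credited to Huber--Kings, everything is deduced from a universal case. Our construction in that case is independent of the existence theorems quoted above. We write down one unit of the completed group ring of the absolute Galois group, block by block. The division into a tame and a wild part follows Yasuda's commutative construction. The tame part comes from Deligne's cohomological description of Gauss sums \cite{De77} and is akin to Anderson's hyperadelic gamma function \cite{An}. The wild part comes from a twisting formula of Deligne--Henniart \cite{DH}. The vanishing of $SK_1$ used for the descent is a local version of an argument of Fukaya--Kato \cite[2.3.7]{FK} and Witte \cite[\S2]{Wi}.

Section \ref{srev} fixes notation and recalls the classical constants, and section \ref{sstat} states the results. The universal case is treated in section \ref{suniv}. Theorems \ref{main} and \ref{descent} are proved in sections \ref{sgen} and \ref{sdesc}. The continuity theorem is proved in the appendix, section \ref{sapp}, which uses no arithmetic.

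\section{Review of local constants}\label{srev}

Let $k$ be the residue field of $K$, of order $q$, and let $\pi$ be a uniformiser, with $\|\pi\|=q^{-1}$. We write $G_K\supset I\supset P$ for the absolute Galois group, the inertia group and the wild inertia group, and $\Phi$ for a geometric Frobenius element. The reciprocity map $\rec$ sends uniformisers to geometric Frobenius elements. Let $\varphi_p$ be the Frobenius of $J=W(\Fb)$, let $\Omega$ be the fraction field of $J$, and let $\Ob$ be an algebraic closure of $\Omega$. Put $J_r=W(\mathbb{F}_{p^r})$. An \emph{Artin representation} of a profinite group is a finite dimensional representation over $\Ob$ with open kernel.

An additive character is a non-trivial homomorphism $\psi:K\to J^\times$ with open kernel. We let $n(\psi)$ be the largest $n$ such that $\psi$ is trivial on $\pi^{-n}O_K$, and put $\psi_c(x)=\psi(cx)$ for $c\in K^\times$. Haar measures give the ring of integers volume $1$. Let $V$ be a representation of the Weil group over $\Ob$ on which an open subgroup of $I$ acts trivially. Its constant $\epsilon_0(V,\psi)\in\Ob^\times$ has the following properties \cite[\S\S4--6]{De73}; see also \cite{Ces}.

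\begin{enumerate}
\item[(1)] It is multiplicative in short exact sequences.
\item[(2)] $\epsilon_0(V,\psi_c)=\det V(\rec c)\,\|c\|^{-\dim V}\epsilon_0(V,\psi)$.
\item[(3)] If $K'/K$ is finite separable and $V$ is a virtual representation for $K'$ of dimension $0$, then $\epsilon_0(\Ind V,\psi)=\epsilon_0(V,\psi\circ\Tr_{K'/K})$.
\item[(4)] If $n(\psi)=-1$ and $\chi$ is a character trivial on $P$, then
\[
\epsilon_0(\chi,\psi)=q^{-1}\sum_{x\in k^\times}\chi(\rec x)^{-1}\psi(x).
\]
\item[(5)] $\epsilon_0(1,\psi)=-q^{n(\psi)}$, and for an unramified character $\chi$,
\[
\epsilon_0(V\otimes\chi,\psi)=\chi(\Phi)^{\mathrm{sw}(V)+(n(\psi)+1)\dim V}\epsilon_0(V,\psi).
\]
\item[(6)] $s(\epsilon_0(V,\psi))=\epsilon_0(sV,s\psi)$ for every automorphism $s$ of $\Ob$.
\end{enumerate}
The constant of an Artin representation is a $p$-adic unit. Indeed, (3) and Brauer's theorem reduce this to characters, and a Gauss sum divides a power of $l$. We also need the following special case of \cite[Th\'eor\`eme 4.6]{DH}.
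\begin{enumerate}
\item[(7)] Let $V$ be an Artin representation of $G_K$ with $V^P=0$. There is $c\in K^\times$ such that, for every Artin representation $V'$ of $G_K/P$,
\[
\epsilon_0(V\otimes V',\psi)=\det V'(\rec c)\,\epsilon_0(V,\psi)^{\dim V'}.
\]
\end{enumerate}

For a finite Galois extension $K'/K$ containing $\mu_p$, let $\Gamma_{K'}$ be the Galois group over $K$ of the maximal pro-$p$ extension of $K'$. Every continuous homomorphism from $G_K$ to a profinite group with an open pro-$p$ subgroup factors through some $\Gamma_{K'}$.

\begin{lemma}\label{H2}
\emph{(a)} $H^2(G_K/P,\Q/\Z)=0$.

\emph{(b)} $\Gamma_{K'}$ is a compact $p$-adic Lie group, and $H^2(N,\Q_p/\Z_p)=0$ for each of its open subgroups $N$.
\end{lemma}

\begin{proof}
For a prime $r\neq l$ and a finite extension $E/K$, the group $H^2(G_E,\Q_r/\Z_r)$ is dual to $H^0(G_E,\Z_r(1))=0$. Dividing $G_E$ by a normal subgroup of order prime to $r$ does not change this cohomology. This gives (a) away from $l$. The $l$-part vanishes because a Sylow $l$-subgroup of $G_K/P$ is $\Z_l$.

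The quotient of $G_{K'}$ by the prime-to-$p$ part of its inertia group is $\Z_p(1)\rtimes\hat\Z$. Since $\mu_p\subset K'$, the prime-to-$p$ part of $\hat\Z$ acts trivially. So the maximal pro-$p$ quotient of $G_{K'}$ is $\Z_p(1)\rtimes\Z_p$, and the kernel of $G_K\to\Gamma_{K'}$ has order prime to $p$. This gives (b).
\end{proof}

\section{Statement of the main theorems}\label{sstat}

We consider three classes of coefficient rings, each containing the next.
\begin{itemize}
\item \emph{Profinite $\Z_p$-algebras}, that is, inverse limits of finite rings of $p$-power order.
\item \emph{Adic rings} \cite[1.4.1]{FK}, that is, profinite $\Z_p$-algebras in which the powers of the Jacobson radical form a basis of open ideals.
\item \emph{Iwasawa algebras} $O_L[[G]]$, with $L/\Q_p$ finite and $G$ a compact $p$-adic Lie group. This is the class used in \cite{Ka}.
\end{itemize}
Put $\tL=\varprojlim J\otimes_{\Z_p}\Lambda/\fa$, where $\fa$ runs through the open two-sided ideals. A \emph{triple} $(\Lambda,T,\psi)$ consists of a coefficient ring, a finitely generated projective left $\Lambda$-module with a continuous linear action of $G_K$, and an additive character.

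Suppose that $G_K$ acts on $T$ through a quotient $G$. Then $J[[G]]$ acts on $\tilde T=\tL\otimes_\Lambda T=\varprojlim J\otimes T/\fa T$. The resulting actions of $GL_n(J[[G]])$ on $\tilde T^n$ define a homomorphism
\[
K_1(J[[G]])\to K_1(\tL),\qquad x\mapsto[T,x].
\]
In the same way an Artin representation $V$ of $G$ gives a homomorphism $x\mapsto\Det(x)(V)\in\Ob^\times$. For a unit $x$ this is the determinant of $x$ on $V$.

The conjecture asks for elements $\epsilon_{0,\Lambda}(K,T,\psi)\in K_1(\tL)$ satisfying the conditions below. We omit $K$ when it is understood.
\begin{itemize}
\item[(i)] $\epsilon_{0,\Lambda}(T,\psi)=\epsilon_{0,\Lambda}(T',\psi)\,\epsilon_{0,\Lambda}(T'',\psi)$ whenever $0\to T'\to T\to T''\to0$ is exact.
\item[(ii)] If $Y$ is a finitely generated projective $\Lambda'$-module with a commuting continuous right action of $\Lambda$, then $Y\otimes_\Lambda:K_1(\tL)\to K_1(\tL')$ takes $\epsilon_{0,\Lambda}(T,\psi)$ to $\epsilon_{0,\Lambda'}(Y\otimes_\Lambda T,\psi)$.
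\item[(iii)] $\epsilon_{0,\Lambda}(T,\psi_c)=[T,\rec c]\,\epsilon_{0,\Lambda}(T,\psi)$ for $c\in O_K^\times$.
\item[(iv)] $\varphi_p(\epsilon_{0,\Lambda}(T,\psi))=[T,\rec p]\,\epsilon_{0,\Lambda}(T,\psi)$.
\item[(v)] Suppose that $\Lambda=O_L$ and that $I$ acts on $T$ through a finite quotient. For every $\Z_p$-embedding $O_L\to\Ob$, the image of $\epsilon_{0,\Lambda}(T,\psi)$ in $\Ob^\times$ is $\epsilon_0(\Ob\otimes_{O_L}T,\psi)$.
\item[(vi)] $\epsilon_{0,\Lambda}(T,\psi)=[T,-q^{n(\psi)}\Phi^{n(\psi)+1}]$ if $T$ is unramified.
\end{itemize}
This is the list in \cite[Conjecture 1]{Ka}, with (vi) normalised so as to agree with (i) and (v). In (iii) and (iv) one lifts $\rec c$ and $\rec p$ to $G_K$; Corollary \ref{detinj} shows that the choice of lift does not matter.

\begin{theorem}\label{main}
Let $K$ be any non-archimedean local field of residue characteristic $l\neq p$. There are elements $\epsilon_{0,\Lambda}(T,\psi)\in K_1(\tL)$, for all triples with $\Lambda$ a profinite $\Z_p$-algebra, which satisfy \emph{(i)--(vi)}.

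On each of the three classes of rings they are the only elements which satisfy \emph{(ii)} and satisfy \emph{(v)} for representations with finite image.
\end{theorem}

Let $J^\flat\subset J$ be the $\Z_p$-algebra generated by $\psi(K)$. It is $\Z_p[\mu_{l^\infty}]$ if $K$ has characteristic $0$, and $\Z_p[\mu_l]$ otherwise. Put $\Lambda^\flat=J^\flat\otimes_{\Z_p}\Lambda$, without completion. Conditions (i)--(vi) make sense with $\Lambda^\flat$ in place of $\tL$.

\begin{theorem}\label{descent}
On the class of adic rings, and likewise on the class of Iwasawa algebras, there is exactly one system of elements $\epsilon^\flat_{0,\Lambda}(T,\psi)\in K_1(\Lambda^\flat)$ satisfying \emph{(ii)} and \emph{(v)}. It satisfies \emph{(i)--(vi)}, and its image in $K_1(\tL)$ is $\epsilon_{0,\Lambda}(T,\psi)$.
\end{theorem}

For the algebraic result, consider the following condition on a profinite $\Z_p$-algebra.
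\begin{itemize}
\item[$(*)$] $\Lambda=\varprojlim_{n\ge1}\Lambda_n$ for a surjective tower of finite rings, and there is an integer $d$ such that the radical of each $J\otimes\Lambda_n$ is generated by $d$ elements as a two-sided ideal.
\end{itemize}
It holds for all adic rings and for $\Z_p[[G_K]]$, by Lemma \ref{examples}.

\begin{theorem}\label{cont}
Suppose that $\Lambda$ satisfies $(*)$.

\emph{(a)} The map $K_1(\tL)\to\varprojlim_nK_1(J\otimes\Lambda_n)$ is an isomorphism, and $\tL^\times\to K_1(\tL)$ is onto.

\emph{(b)} For every $r\ge1$ the following sequence is exact:
\[
K_1(J_r\otimes\Lambda)\to K_1(\tL)\xrightarrow{1-\varphi_p^r}K_1(\tL)\to1.
\]
\end{theorem}

Part (a) implies the hypothesis of \cite[Proposition 6.1]{Ka}. For adic rings and $r=1$, the surjectivity in (b) is \cite[Proposition 3.4.5]{FK}. The first map in (b) need not be injective \cite{IV}.

\begin{corollary}\label{detinj}
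Let $G$ be a quotient of $G_K$ or a topologically finitely generated profinite group. An element $x\in K_1(J[[G]])$ is determined by the values $\Det(x)(V)$ at the Artin representations $V$ of $G$.
\end{corollary}

\begin{proof}
For finite $G$ this is the theorem $SK_1(J[G])=1$ of Izychev--Venjakob \cite[Corollary 2.44]{IV}. In general, write $G=\varprojlim G_n$ with $G_n$ finite. An element with trivial determinants dies in every $K_1(J[G_n])$, and hence in every $K_1((J/p^n)[G_n])$. It is trivial by Lemma \ref{examples} and Theorem \ref{cont}(a).
\end{proof}

\section{The universal case}\label{suniv}

\begin{theorem}\label{univ}
There is a unique $\E_\psi\in K_1(J[[G_K]])$ such that $\Det(\E_\psi)(V)=\epsilon_0(V,\psi)$ for all Artin representations $V$ of $G_K$.
\end{theorem}

Uniqueness is Corollary \ref{detinj}. For existence we may assume that $n(\psi)=-1$: by (2), passing from $\psi$ to $\psi_c$ amounts to multiplying by $\|c\|^{-1}$ times a lift of $\rec c$.

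Since $P$ is a pro-$l$ group,
\[
J[[P]]=\prod_\tau M_{\dim\tau}(J),
\]
where $\tau$ runs through the irreducible Artin representations of $P$. Let $e_\tau$ be the identity of the factor indexed by $\tau$. The $G_K$-orbit $[\tau]$ is finite, and $e_{[\tau]}=\sum_{\tau'\in[\tau]}e_{\tau'}$ is central in $J[[G_K]]$. Thus
\[
J[[G_K]]=\prod_{[\tau]}e_{[\tau]}J[[G_K]],
\]
and each irreducible Artin representation of $G_K$ belongs to exactly one factor. It therefore suffices to find, for one $\tau$ in each orbit, a unit $u_\tau$ of $e_{[\tau]}J[[G_K]]$ such that
\begin{equation}\label{goal}
\det(u_\tau\mid V)=\epsilon_0(V,\psi)\quad\text{for all irreducible $V$ containing $\tau$.}
\end{equation}
The class of the unit $(u_\tau)_{[\tau]}$ is then $\E_\psi$.

\subsection{$\tau$ is trivial}

Let $K_f/K$ be the unramified extension of degree $f$ and $k_f$ its residue field. The reciprocity maps of the fields $K_f$ identify $I/P$ with $\varprojlim_fk_f^\times$, the limit being taken under norms. We view $\psi$ as a non-trivial character of $k$. For a character $\theta$ of $k_f^\times$ put
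\[
g_f(\theta)=-\sum_{x\in k_f^\times}\theta(x)^{-1}\psi(\Tr_{k_f/k}x).
\]

\begin{lemma}\label{gauss}
There is $w\in J[[I/P]]^\times$ such that $\prod_{i=0}^{f-1}\theta^{q^i}(w)=g_f(\theta)$ for all $f\geq1$ and all characters $\theta$ of $k_f^\times$.
\end{lemma}

\begin{proof}
Put $O=\Z_p[\mu_l]\subset J$. The units of $O[k_r^\times]$ which satisfy the required identities for all $f\mid r$ form a compact set, and these sets form an inverse system in $r$. It is enough to show that each is non-empty. Fix $r$, and put $m=q^r-1$ and $A=O[k_r^\times]=O[\mu_m(\bar k)]$.

We use the method of \cite[Sommes trig., \S4]{De77}. On $\mathbb{G}_m$ over $k$, let $\mathcal{L}$ be the Artin--Schreier $O$-sheaf with trace functions $\psi\circ\Tr$. Let $\mathcal{K}$ be the $O$-sheaf whose stalk at $x$ is free on the set $\{y:y^m=x\}$. Over $\bar k$ it is lisse and free of rank one over $A$. Hence
\[
C=R\Gamma_c(\mathbb{G}_{m,\bar k},\mathcal{L}\otimes_O\mathcal{K})
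\]
is a perfect complex of $A$-modules, and its formation commutes with extension of coefficients \cite[Rapport, \S4]{De77}. Over any residue field of $A$, the sheaf $\mathcal{L}\otimes\mathcal{K}$ has rank one, is tame at $0$ and has Swan conductor $1$ at $\infty$. So $H^0_c$ and $H^2_c$ vanish, and $H^1_c$ has dimension one by the Grothendieck--Ogg--Shafarevich formula. It follows that $C\simeq M[-1]$ with $M$ free of rank one over $A$.

The geometric Frobenius $\mathrm{Fr}$ of $k$ acts bijectively on $M$. It is semilinear for the $O$-algebra automorphism $\sigma$ of $A$ given on $\mu_m$ by $\zeta\mapsto\zeta^{1/q}$. Choose a basis $v$ of $M$ and define $w\in A^\times$ by $\mathrm{Fr}(v)=wv$. Then
\[
\mathrm{Fr}^f(v)=w\,\sigma(w)\cdots\sigma^{f-1}(w)\,v.
\]

Let $f\mid r$, and view a character $\theta$ of $k_f^\times$ as a character of $k_r^\times$ through the norm. The sheaf obtained from $\mathcal{K}$ by extension of coefficients along $\theta$ is defined over $k_f$. If $y^m=x\in k_f^\times$, the arithmetic Frobenius of $k_f$ multiplies $y$ by $y^{q^f-1}\in k_r^\times$, whose norm to $k_f$ is $x$. So this sheaf has trace function $\theta^{-1}$. By the trace formula, $\mathrm{Fr}^f$ acts on the line $M\otimes_{A,\theta}\Ob$ as $g_f(\theta)$. Finally, the characters $\theta\circ\sigma^i$ for $0\le i<f$ are the characters $\theta^{q^i}$ in another order.
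\end{proof}

An irreducible Artin representation of $G_K/P$ has the form $V=\Ind_{K_f/K}\chi$ with $\chi$ a tame character. If $\theta=\chi|_{I}$, then $V|_I=\bigoplus_{i=0}^{f-1}\theta^{q^i}$. By (4) for $K_f$, the constant of $\chi$ is $-q^{-f}g_f(\theta)$ and that of the trivial character is $-q^{-f}$. The representation $\Ind_{K_f/K}1$ is a sum of $f$ unramified characters, each with constant $-q^{-1}$. So (3) gives
\[
\epsilon_0(V,\psi)=(-q^{-1})^fg_f(\theta)=\det(-q^{-1}w\mid V).
\]
Hence $u_1=-q^{-1}w$, viewed in $J[[G_K/P]]=e_1J[[G_K]]$, satisfies \eqref{goal}.

\subsection{$\tau$ is non-trivial}

Put $t=\dim\tau$, and regard $\tau$ as the projection $J[[P]]\to M_t(J)$. Let $G_E$ be the stabiliser of its isomorphism class. Then $E/K$ is finite and tame, so $P$ is also the wild inertia group of $E$. The obstruction to extending $\tau$ to $G_E$ lies in $H^2(G_E/P,\Ob^\times)=H^2(G_E/P,\Q/\Z)$, which vanishes by Lemma \ref{H2}. Choose an Artin representation $\hat\tau:G_E\to GL_t(\Ob)$ extending $\tau$.

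By Clifford theory, the irreducible representations containing $\tau$ are the
\[
V=\Ind_{E/K}(\hat\tau\otimes V')
\]
with $V'$ an irreducible representation of $G_E/P$, and $e_\tau V=\hat\tau\otimes V'$. Apply (7) over $E$ to $\hat\tau$, and lift $\rec c$ to $\gamma\in G_E$. With $a=\epsilon_0(\Ind_{E/K}\hat\tau,\psi)$, property (3) gives
\begin{equation}\label{wild}
\epsilon_0(V,\psi)=a^{\dim V'}\det V'(\gamma).
\end{equation}

Conjugation by $\gamma$ is a $J$-algebra automorphism of $e_\tau J[[P]]=M_t(J)$. Since $J$ is local, it is conjugation by some $m\in GL_t(J)$. Therefore $\hat\tau(\gamma)=\lambda m$ with $\lambda\in\Ob^\times$. Taking determinants shows that $\lambda$ is a $p$-adic unit.

\begin{lemma}
The number $b=a/\lambda$ lies in $J^\times$.
\end{lemma}

\begin{proof}
It is a $p$-adic unit, so we need only show that it is fixed by every $s\in\Gal(\Ob/\Omega)$. The matrix representation $s\hat\tau$ also extends $\tau$. By Schur's lemma $s\hat\tau=\eta\hat\tau$ for a character $\eta$ of $G_E/P$. Evaluating at $\gamma$ gives $s(\lambda)=\eta(\gamma)\lambda$. Since $s\psi=\psi$, property (6) and \eqref{wild} with $V'=\eta$ give $s(a)=\eta(\gamma)a$.
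\end{proof}

The element $y=m^{-1}\gamma$ is a unit of $e_\tau J[[G_E]]$ and commutes with $M_t(J)$. Let $e\in M_t(J)$ be an idempotent of rank one, and put
\[
u_\tau=e_{[\tau]}-e+b\,e\,y.
\]
This is a unit of $e_{[\tau]}J[[G_K]]$, with inverse $e_{[\tau]}-e+b^{-1}ey^{-1}$. It acts as the identity on $(1-e)V$. On $eV=e\hat\tau\otimes V'\cong V'$ it acts as $b\lambda V'(\gamma)=aV'(\gamma)$. So \eqref{wild} gives \eqref{goal}, and Theorem \ref{univ} is proved. \qed

\section{The general case}\label{sgen}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Define
\[
\epsilon_{0,\Lambda}(T,\psi)=[T,\E_\psi].
\]
For any unit $u$ of $J[[G_K]]$, the rule $T\mapsto[T,u]$ satisfies (i) and (ii). For (i), the sequence $0\to\tilde T'\to\tilde T\to\tilde T''\to0$ is split over $\tL$ and $u$ acts on it by a block triangular matrix. For (ii), the completion of $Y\otimes_\Lambda T$ is $\tilde Y\otimes_{\tL}\tilde T$, and $u$ acts on it as $1\otimes u$ by continuity.

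By (2) and Corollary \ref{detinj}, $\E_{\psi_c}=\rec(c)\E_\psi$ for $c\in O_K^\times$. This gives (iii).

For (iv), extend $\varphi_p$ to an automorphism $s$ of $\Ob$. The values of $\psi$ are roots of unity of $l$-power order, so $s\psi=\psi_p$. For an Artin representation $V$, properties (6) and (2) give
\[
\Det(\varphi_p\E_\psi)(sV)=s(\epsilon_0(V,\psi))=\epsilon_0(sV,\psi_p)=\Det(\rec(p)\E_\psi)(sV).
\]
By Corollary \ref{detinj},
\begin{equation}\label{frob}
\varphi_p\E_\psi=\rec(p)\E_\psi.
\end{equation}
Since $T$ is defined over $\Lambda$, we have $\varphi_p[T,x]=[T,\varphi_px]$, and (iv) follows.

The image of $\E_\psi$ in $K_1(J[[G_K/I]])$ is $-q^{n(\psi)}\Phi^{n(\psi)+1}$, because by (5) the two agree at all characters of finite order. This gives (vi).

For (v), represent $\E_\psi$ by a unit $u$. We must show that $\det(u\mid V)=\epsilon_0(V,\psi)$ for $V=\Ob\otimes T$. Both sides are multiplicative, so after enlarging $L$ we may assume that $V$ is irreducible. A positive power of $\Phi$ centralises the finite image of $I$, and therefore acts by a scalar. Enlarging $L$ again, we get $V=\rho\otimes\chi$ with $\rho$ Artin and $\chi:G_K/I\to O_L^\times$ continuous.

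Let $O'\subset\Ob$ be the ring generated by $J$ and $O_L$. Let $h\in O'[[G_K/I]]$ be the determinant of $u$ on the twist of a lattice in $\rho$ by the tautological character $G_K\to O'[[G_K/I]]^\times$. Then $\chi'(h)=\det(u\mid\rho\otimes\chi')$ for every continuous unramified $\chi'$. Put $N=\mathrm{sw}(\rho)+(n(\psi)+1)\dim\rho$. By Theorem \ref{univ} and (5), the elements $h$ and $\epsilon_0(\rho,\psi)\Phi^N$ agree at all $\chi'$ of finite order, so they are equal. Evaluating at $\chi$ and using (5) proves (v).

\emph{Uniqueness.} Let $\epsilon'$ be a system on one of the three classes which satisfies (ii), and (v) for representations with finite image. Fix a triple $(\Lambda,T,\psi)$, and let $G$ be the image of $G_K$ in $\mathrm{Aut}_\Lambda(T)$. If $\Lambda$ is adic, $\mathrm{Aut}_\Lambda(T)$ has an open pro-$p$ subgroup, so $G$ is a $p$-adic Lie group by Lemma \ref{H2}. In every case, therefore, $\Lambda_G=\Z_p[[G]]$ belongs to the class under consideration.

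Let $\Lambda_G^\#$ be the module $\Lambda_G$ with the action $g\cdot x=xg^{-1}$. A unit $u$ of $J[[G]]$ acts on its completion as right multiplication by $u^\iota$, where $\iota$ is the anti-involution induced by $g\mapsto g^{-1}$. Every class in $K_1(J[[G]])$ is represented by a unit. Hence
\[
\epsilon'(\Lambda_G^\#,\psi)=[\Lambda_G^\#,u]\quad\text{for some }u\in J[[G]]^\times.
\]
Let $T_1$ be any representation in the class on which $G_K$ acts through $G$. Then $T_1\cong Y\otimes_{\Lambda_G}\Lambda_G^\#$, where $Y=T_1$ with $y\cdot g=g^{-1}y$. So (ii) gives $\epsilon'(T_1,\psi)=[T_1,u]$.

Taking for $T_1$ lattices in the Artin representations of $G$, we see from (v) that $u$ and the image of $\E_\psi$ have the same determinants. They are equal in $K_1(J[[G]])$ by Corollary \ref{detinj}. Taking $T_1=T$ now gives $\epsilon'(T,\psi)=[T,\E_\psi]$.
\end{proof}

The constants are also compatible with induction.

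\begin{corollary}
Let $K'/K$ be finite separable. Put $\psi'=\psi\circ\Tr_{K'/K}$ and $\lambda=\epsilon_0(\Ind1,\psi)/\epsilon_0(1,\psi')\in J^\times$. For every triple $(\Lambda,T,\psi')$ over $K'$,
\[
\epsilon_{0,\Lambda}(K,\Ind T,\psi)=[T,\lambda]\,\epsilon_{0,\Lambda}(K',T,\psi').
\]
\end{corollary}

\begin{proof}
The norm map $\mathrm{Nr}:K_1(J[[G_K]])\to K_1(J[[G_{K'}]])$ satisfies $[\Ind T,x]=[T,\mathrm{Nr}\,x]$. By (3), $\mathrm{Nr}\,\E_\psi$ and $\lambda\E_{\psi'}$ have the same determinants, so they are equal.
\end{proof}

\section{Descent of the coefficients}\label{sdesc}

\begin{proposition}\label{SK}
Let $\Gamma=\Gamma_{K'}$ and $r\geq1$. An element of $K_1(J_r[[\Gamma]])$ is determined by its determinants at the Artin representations of $\Gamma$.
\end{proposition}

\begin{proof}
The group $K_1$ of an adic ring is the inverse limit of the groups $K_1$ of its finite quotients \cite[Proposition 1.5.1]{FK}. So the kernel of $\Det$ embeds in $\varprojlim_USK_1(J_r[\Gamma/U])$, where $U$ runs through the open normal subgroups. Now $J_r$ is a direct factor of $\Z_p[C]$, where $C$ is cyclic of order $p^r-1$. It therefore suffices to show that $\varprojlim_GSK_1(\Z_p[G])=1$, where $G$ runs through the finite quotients of $\Gamma'=\Gamma\times C$.

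Let $G_{\rm reg}$ be the set of elements of $G$ of order prime to $p$, with the conjugation action. Oliver's theorem gives a surjection
\[
H_2(G,\Z_p[G_{\rm reg}])\to SK_1(\Z_p[G])
\]
of finite groups, natural in $G$; see \cite[Theorem 12.10]{Ol} and \cite[\S2]{Wi}. The Pontryagin dual of the inverse limit of the groups on the left is
\[
\varinjlim_GH^2\bigl(\Gamma',\mathrm{Map}(G_{\rm reg},\Q_p/\Z_p)\bigr).
\]
By Shapiro's lemma each term is a finite sum of groups $H^2(N,\Q_p/\Z_p)$ with $N$ open in $\Gamma'$. Such an $N$ maps onto an open subgroup of $\Gamma$ with kernel of order prime to $p$. So these groups vanish by Lemma \ref{H2}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Let $\Gamma=\Gamma_{K'}$. The ring $J^\flat$ is an increasing union of rings $J_r$, and $K_1$ commutes with filtered colimits. Hence every element of $K_1(\Z_p[[\Gamma]]^\flat)$ is represented by a unit and, by Proposition \ref{SK}, is determined by its determinants.

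There is an $r$ such that $J_r\subset J^\flat$ and $\rec(p^r)$ is trivial in $\Gamma^{ab}$. If $K$ has characteristic $l$, take the order of $p$ modulo $l$; then $p^r=1$ in $K$. If $K$ has characteristic $0$, take the order of $p$ modulo a large power of $l$; this works because the pro-$l$ group $1+l\Z_l$ has finite image in $\Gamma^{ab}$.

By \eqref{frob} and Corollary \ref{detinj}, the image of $\E_\psi$ in $K_1(J[[\Gamma]])$ is fixed by $\varphi_p^r$. By Theorem \ref{cont}(b) it comes from $K_1(J_r[[\Gamma]])$. So there is a unique
\[
\E^\flat_{\psi,\Gamma}\in K_1(\Z_p[[\Gamma]]^\flat)
\]
whose determinants are the constants $\epsilon_0(V,\psi)$. By uniqueness these elements are compatible as $K'$ grows.

If $\Lambda$ is adic, $G_K$ acts on $T$ through some $\Gamma$, and then $\Z_p[[\Gamma]]^\flat$ acts on $J^\flat\otimes T$. Define
\[
\epsilon^\flat_{0,\Lambda}(T,\psi)=[T,\E^\flat_{\psi,\Gamma}]\in K_1(\Lambda^\flat).
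\]
This is independent of $\Gamma$ and maps to $\epsilon_{0,\Lambda}(T,\psi)$, so it satisfies (v). The proofs in section \ref{sgen} of the other conditions and of uniqueness used only that classes in $K_1(J[[G]])$ are represented by units and determined by their determinants. They apply with $\Gamma$ in place of $G$ and $\Z_p[[\Gamma]]^\flat$ in place of $J[[G]]$.
\end{proof}

\begin{remark}
The map $K_1(\Lambda^\flat)\to K_1(\tL)$ is not injective in general. Suppose that $p\nmid[\Q_p(\mu_l):\Q_p]$, and let $G$ be a finite $p$-group with $SK_1(\Z_p[G])\neq1$ (see \cite{Ol}). This $p$-group injects into $K_1(J^\flat[G])$, as one sees by taking norms, but it dies in $K_1(J[G])$.

No further Galois descent is possible. An automorphism of $J$ which is non-trivial on $J^\flat$ sends $\psi$ to some $\psi_c$ with $1\neq c\in O_K^\times$. As in the proof of (iv), it multiplies $\epsilon_{0,\Lambda}(T,\psi)$ by $[T,\rec c]$, which is non-trivial for a suitable character $T$.
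\end{remark}

\section{Appendix: $K_1$ of completed $J$-algebras}\label{sapp}

\subsection{Rings satisfying $(*)$}

A finite product of matrix algebras over $J$ or $\Fb$ is generated as an algebra by two elements. For the first take diagonal matrices whose diagonal entries, over all factors, are distinct modulo $p$. For the second take the matrices all of whose entries are $1$. In a countable product the same choice gives two elements which generate every finite subproduct.

\begin{lemma}\label{examples}
Adic rings satisfy $(*)$. So does $\Z_p[[G]]$ if $G$ is a countably based profinite group with a closed normal subgroup $H$ of order prime to $p$ such that $G/H$ is topologically finitely generated. This includes all quotients of $G_K$.
\end{lemma}

\begin{proof}
If $\Lambda$ is adic with radical $\mathfrak{m}$, take $\Lambda_n=\Lambda/\mathfrak{m}^n$. Since $\Fb\otimes\Lambda/\mathfrak{m}$ is semisimple, the radical of $J\otimes\Lambda_n$ is generated by lifts of the finitely many elements of $\mathfrak{m}/\mathfrak{m}^2$.

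In the second case write $G=\varprojlim G_n$ and take $\Lambda_n=(\Z/p^n)[G_n]$. Suppose that $G/H$ has $g$ generators. The group algebra over $\Fb$ of the image of $H$ in $G_n$ is a product of matrix algebras, so $\Fb[G_n]$ has $g+2$ algebra generators. By Wedderburn's theorem it is the direct sum of its radical and a semisimple subalgebra. The radical components of the generators generate an ideal with semisimple quotient, which must be the radical. Adding the element $p$, we may take $d=g+3$.

Finally, $G_K$ is countably based by Krasner's lemma, and $G_K/P$ has two generators.
\end{proof}

From now on $\Lambda$ satisfies $(*)$. Put $R_n=J\otimes\Lambda_n$ and $R=\tL=\varprojlim R_n$. The ring $R_n$ is artinian, and we write $\rr_n$ for its radical. The transition maps are surjective on units and on each power of the radical. Put $\rr^{(i)}=\varprojlim_n\rr_n^i$.

The ideal $\rr^{(1)}$ lies in the Jacobson radical of $R$, and $R/\rr^{(1)}=\varprojlim R_n/\rr_n$ is a countable product of matrix algebras over $\Fb$. Such a product has stable rank one. Hence so does $R$, and $R^\times\to K_1(R)$ is onto \cite[Chapter V]{Bass}. The same holds for each $R_n$.

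\begin{lemma}\label{gens}
There are $x_1,x_2\in R$ which generate every $R_n/\rr_n$ as an $\Fb$-algebra, and $x_3,\dots,x_{d+2}\in\rr^{(1)}$ which generate every $\rr_n/\rr_n^2$ as a bimodule.
\end{lemma}

\begin{proof}
The elements $x_1,x_2$ are lifts of those described above. Let $e,e'$ be the identities of two simple factors of $R/\rr^{(1)}$. The bimodules $e(\rr_n/\rr_n^2)e'$ have $d$ generators, so their dimensions are bounded in $n$. They form a surjective tower, which is therefore eventually constant. Choose $d$ generators of its limit for each pair $(e,e')$. Together these choices give $d$ elements of
\[
\prod_{e,e'}\varprojlim_ne(\rr_n/\rr_n^2)e'=\varprojlim_n\rr_n/\rr_n^2=\rr^{(1)}/\rr^{(2)}.
\]
Any lifts of them have the required property.
\end{proof}

\subsection{The rings $R_n$}

In this subsection $B=R_n$ and $\rr=\rr_n$. For elements $a,b$ of any ring with $1-ab$ invertible, put
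\[
\sy{a}{b}=(1-ab)(1-ba)^{-1}.
\]
This unit has trivial class in $K_1$. Write $b*_ac=b+(1-ba)c$ and ${}^gx=gxg^{-1}$. We have $1-a(b*_ac)=(1-ab)(1-ac)$ and $1-(b*_ac)a=(1-ba)(1-ca)$. This gives the first two of the following identities, and the third is immediate from the definition:
\begin{align}
\sy{a}{b*_ac}&=\sy{a}{b}\cdot{}^{1-ba}\sy{a}{c},\label{A}\\
\sy{b*_ac}{a}&={}^{1-ba}\sy{c}{a}\cdot\sy{b}{a},\label{B}\\
\sy{ab}{c}&=\sy{a}{bc}\sy{b}{ca}.\label{C}
\end{align}

For $i\geq1$, let $N_{2i}$ be the group generated by the $\sy{a}{z}$ with $a\in B$ and $z\in\rr^i$. Let $N_{2i+1}$ be the group generated by $N_{2i+2}$ and the $\sy{a}{z}$ with $a\in\rr$ and $z\in\rr^i$. These groups form a decreasing chain of normal subgroups of $B^\times$, with
\[
N_{2i}\subset1+\rr^i,\qquad N_{2i+1}\subset1+\rr^{i+1}.
\]
For $j\geq2$ put $i=\lfloor j/2\rfloor$. Put $S_j=\{1,2\}$ if $j$ is even and $S_j=\{3,\dots,d+2\}$ if $j$ is odd.

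\begin{lemma}\label{graded}
\emph{(a)} $N_j/N_{j+1}$ is central in $(1+\rr)/N_{j+1}$.

\emph{(b)} The formula $f_j(\delta)=\prod_{h\in S_j}\sy{x_h}{\delta_h}$ defines a surjective homomorphism
\[
f_j:(\rr^i/\rr^{i+1})^{S_j}\to N_j/N_{j+1}.
\]
\end{lemma}

\begin{proof}
(a) Let $u\in1+\rr$ and $v\in1+\rr^i$, and put $z=(1-v)u^{-1}\in\rr^i$. Then $uvu^{-1}v^{-1}=\sy{u}{z}$. We can write $u=1*_zc$ with $c\in\rr$. Since $\sy{1}{z}=1$, identity \eqref{B} shows that $\sy{u}{z}$ is conjugate to $\sy{c}{z}$. Hence $[1+\rr,1+\rr^i]\subset N_{2i+1}$. This proves (a) for $j=2i$, and the same inclusion for $i+1$ proves it for $j=2i+1$.

(b) Put $\fa=B$ if $j$ is even and $\fa=\rr$ if $j$ is odd. We consider the pairing
\[
\fa\times\rr^i\to N_j/N_{j+1},\qquad(a,z)\mapsto\sy{a}{z},
\]
whose values generate the target. By (a), the conjugations in \eqref{A} and \eqref{B} can be ignored.

Let $a\in\fa$ and $b,c\in\rr^i$. If $c\in\rr^{i+1}$ then $\sy{a}{c}\equiv1$, and $b*_ac$ runs through $b+\rr^{i+1}$ as $c$ runs through $\rr^{i+1}$. So by \eqref{A} the pairing depends on its second variable only modulo $\rr^{i+1}$. In general $b*_ac\equiv b+c$ modulo $\rr^{i+1}$, so the pairing is additive in that variable. Thus $f_j$ is a well defined homomorphism.

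Next let $z\in\rr^i$ and $b,c\in\fa$. If $c=c_1c_2$ with $c_1\in\rr$ and $c_2\in\fa$, then $\sy{c}{z}\equiv1$. For even $j$ this holds because $c\in\rr$, and for odd $j$ it follows from \eqref{C}. The set of such products is stable under left multiplication by units, so \eqref{B} gives $\sy{b+c_1c_2}{z}\equiv\sy{b}{z}$. Hence the pairing depends on its first variable only modulo $\rr\fa$. In general $b*_zc\equiv b+c$ modulo $\rr\fa$, so it is additive in that variable too.

Let $D$ be the set of $a\in\fa$ such that $\sy{a}{z}$ lies in the image of $f_j$ for all $z\in\rr^i$. It is an additive group containing $\rr\fa$ and the $x_h$ with $h\in S_j$. If $j$ is even, $D$ contains the image of $J$, which is central, and is closed under products by \eqref{C}. So $D=B$. If $j$ is odd, then for $a\in\rr$ and $b\in B$ identity \eqref{C} gives
\[
\sy{ba}{z}\equiv\sy{a}{zb},\qquad\sy{ab}{z}\equiv\sy{a}{bz}.
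\]
So $D$ is a two-sided ideal, and $D=\rr$. In both cases $f_j$ is onto.
\end{proof}

Let $V(B)$ be the kernel of $B^\times\to K_1(B)$.

\begin{lemma}\label{kernel}
We have $V(B)\cap(1+\rr)=N_2$, and $V(B)$ is generated by $N_2$ and the commutators of $B^\times$.
\end{lemma}

\begin{proof}
Vaserstein's description of relative $K_1$ for a radical ideal says that $K_1(B,\rr)=(1+\rr)/N_2$; see \cite[Theorem 1.15]{Ol}. Since $K_2(\Fb)=0$ we have $K_2(B/\rr)=0$, so $K_1(B,\rr)\to K_1(B)$ is injective. This is the first assertion. The image of $V(B)$ in $(B/\rr)^\times$ lies in a product of groups $SL_t(\Fb)$, in which every element is a commutator \cite{Sh}. Units lift from $B/\rr$ to $B$, so the second assertion follows from the first.
\end{proof}

We now give $B^\times$ the structure of an algebraic group, in the manner of Greenberg. Write the additive group of $\Lambda_n$ as a direct sum of cyclic groups. Then $B$ is a direct sum of groups of truncated Witt vectors, and Witt coordinates identify it with an affine space over $\Fb$. Addition and multiplication are given by polynomials over $\mathbb{F}_p$: one extends the Witt vectors by zeros, computes with integer structure constants, and truncates. The map $\varphi_p$ raises each coordinate to the $p$-th power.

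Every ideal of $B$ is a finitely generated $J$-module, and so is the image of an affine space under a polynomial map. If $b_\alpha\in\rr^i$ lift a basis of $\rr^i/\rr^{i+1}$, where $i\geq0$, then Teichm\"uller representatives give a polynomial section
\begin{equation}\label{teich}
\rr^i/\rr^{i+1}\to\rr^i,\qquad\sum t_\alpha\bar b_\alpha\mapsto\sum[t_\alpha]b_\alpha.
\end{equation}

\begin{lemma}\label{alg}
$B^\times$ is a connected linear algebraic group defined over $\mathbb{F}_p$. The subgroups $N_j$ and $V(B)$ are closed, connected and stable under $\varphi_p$.
\end{lemma}

\begin{proof}
The projection $B\to B/\rr$ is polynomial, so $B^\times$ is the complement of a hypersurface in $B$. For $u\in B^\times$, let $v$ be the lift of $\bar u^{-1}\in B/\rr$ given by \eqref{teich}. Then $u^{-1}=v\sum_{m\ge0}(1-uv)^m$, a sum of bounded length. So inversion is a morphism.

By their definition and by Lemma \ref{kernel}, the groups $N_j$ and $V(B)$ are generated by images of morphisms from irreducible varieties, each image containing $1$. Such subgroups are closed and connected \cite[Proposition 2.2]{Bo}. They are stable under every ring automorphism of $B$.
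\end{proof}

\subsection{Passage to the limit}

Put $\hat N_j=\varprojlim_nN_j(R_n)\subset R^\times$. For $z\in(\rr^{(1)})^{d+2}$ put
\[
\omega(z)=\sy{x_1}{z_1}\cdots\sy{x_{d+2}}{z_{d+2}}.
\]

\begin{lemma}\label{step}
Let $v\in\hat N_j$ and $i=\lfloor j/2\rfloor$. There is $\delta\in(\rr^{(i)})^{d+2}$, with $\delta_h=0$ for $h\notin S_j$, such that $v\in\omega(\delta)\hat N_{j+1}$.
\end{lemma}

\begin{proof}
The spaces $X_n=(\rr_n^i/\rr_n^{i+1})^{S_j}$ form a tower of finite dimensional $\Fb$-vector spaces with linear transition maps. Let $H_n\subset X_n$ be the kernel of $f_j$, and let $Z_n$ be the fibre of $f_j$ over the class of $v$. By Lemma \ref{graded}, $Z_n$ is a coset of $H_n$. The sets $Z_n$ form a tower.

The section \eqref{teich} lifts $f_j$ to a morphism of varieties $X_n\to R_n^\times$. The group $H_n$ is the inverse image of $N_{j+1}(R_n)$ under this morphism, so it is Zariski closed by Lemma \ref{alg}. For $m\geq n$ the image of $H_m$ in $X_n$ is then closed, being the image of a homomorphism of algebraic groups.

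It follows that the images of the $Z_m$ in $X_n$ form a decreasing sequence of non-empty closed sets. Such a sequence is eventually constant. So the tower $(Z_n)$ satisfies the Mittag-Leffler condition, and its limit is non-empty. Lift an element of the limit from $\varprojlim X_n=(\rr^{(i)}/\rr^{(i+1)})^{S_j}$ to obtain $\delta$.
\end{proof}

\begin{proposition}\label{width}
Every $v\in\hat N_2$ equals $\omega(z)$ for some $z\in(\rr^{(1)})^{d+2}$.
\end{proposition}

\begin{proof}
We construct $z^{(j)}$ with $\omega(z^{(j)})^{-1}v\in\hat N_j$, starting from $z^{(2)}=0$. Given $z^{(j)}$, apply Lemma \ref{step} to $\omega(z^{(j)})^{-1}v$ and put
\[
z_h^{(j+1)}=z_h^{(j)}*_{x_h}\delta_h.
\]
Each $\sy{x_h}{\delta_h}$ lies in $\hat N_j$. So \eqref{A} and Lemma \ref{graded}(a) give
\[
\omega(z^{(j+1)})\equiv\omega(z^{(j)})\,\omega(\delta)\equiv v\pmod{\hat N_{j+1}},
\]
as required. For fixed $n$ and large $j$, both $\rr_n^{\lfloor j/2\rfloor}$ and $N_j(R_n)$ are trivial. Hence the $z^{(j)}$ are eventually constant in each $R_n$, and their limit $z$ satisfies $\omega(z)=v$.
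\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
(a) We have seen that $R^\times\to K_1(R)$ is onto. Suppose that $u\in R^\times$ has trivial class in every $K_1(R_n)$. Its image in each simple factor of $R/\rr^{(1)}$ has determinant $1$ and is therefore a commutator. So there is a commutator $c$ of two units of $R$ with $c^{-1}u\in1+\rr^{(1)}$. By Lemma \ref{kernel}, $c^{-1}u\in\hat N_2$. By Proposition \ref{width}, $u=c\,\omega(z)$ for some $z$, and this has trivial class in $K_1(R)$. This proves injectivity.

The maps $V(R_{n+1})\to V(R_n)$ are onto, because the generators in Lemma \ref{kernel} lift. Hence $R^\times$ maps onto $\varprojlim R_n^\times/V(R_n)=\varprojlim K_1(R_n)$.

(b) The fixed ring of $\varphi_p^r$ in $R_n$ is the finite ring $J_r\otimes\Lambda_n$, and the composite of the two maps is clearly trivial. Let $x\in K_1(R)$ be fixed by $\varphi_p^r$. Its image in $K_1(R_n)$ is a $\varphi_p^r$-stable coset of the connected group $V(R_n)$. By Lang's theorem \cite[\S16]{Bo} this coset contains a fixed point. The sets of fixed points form a tower of non-empty finite sets. An element of their limit is a unit of $J_r\otimes\Lambda$, and its class in $K_1(R)$ is $x$ by (a).

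Finally let $u\in R^\times$. By Lang's theorem again, the solutions of $v\,\varphi_p^r(v)^{-1}=u$ in the groups $R_n^\times$ form a tower of non-empty finite sets. So there is a solution in $R^\times$, and $1-\varphi_p^r$ is onto.
\end{proof}

\begin{remark}
The bound $d$ cannot be dropped from Theorem \ref{cont}(a). Let $A_m$ be the free associative $\mathbb{F}_p$-algebra on $X_1,\dots,X_{2m}$ modulo terms of degree at least $3$, and let $\Lambda=\prod_mA_m$. The element
\[
u_m=1+\sum_{i=1}^m(X_{2i-1}X_{2i}-X_{2i}X_{2i-1})
\]
is a product of $m$ commutators. So $u=(u_m)$ is trivial in $K_1$ at every finite level.

Suppose that $u$ were a product of $N$ commutators in $GL_s(\tL)$, and take $m>2Ns^2$. Divide $\Fb\otimes A_m$ by the linear parts of the entries of the $2N$ matrices involved. These matrices and their inverses then have entries in a commutative subring, and taking determinants gives $u_m=1$ in the quotient. But an alternating tensor of rank $2m$ remains non-zero modulo a subspace of dimension less than $m$. So $u$ is non-trivial in $K_1(\tL)$.

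Theorem \ref{main} nevertheless applies to such rings, since its proof uses Theorem \ref{cont} only for completed group rings of quotients of $G_K$.
\end{remark}

\end{document}
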